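# Covering Polygons by Convex Pieces Is Hard to Approximate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of writing a polygon with holes as a union of as few convex pieces as possible. An $O(\log n)$-approximation has been known for more than twenty years, while the known lower bound excluded only an approximation scheme. We show that the logarithm is essentially necessary. For every $\gamma>0$, approximation within $(\log n)^{1-\gamma}$ is NP-hard. Unless NP has algorithms with running time $N^{O(\log\log N)}$, the best ratio is $\Omega(\log n/\log\log n)$. The same bounds hold for covers by triangles, for covers by rectangles of arbitrary orientation, and for covers of orthogonal polyhedra by boxes. The main geometric device is a cover by long strips in three directions, which reduces covering a whole region to covering a prescribed finite set of points.

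## 1. Introduction

A basic task in geometric modeling is to describe a complicated region as a union of a few simple ones. It arises when a circuit mask is exposed piece by piece, when a shape is decomposed for recognition, and when the free space of a robot is covered by regions in which it can move along straight lines. In the *convex cover problem* we are given a polygon $P$ with $n$ vertices, possibly with holes. We seek a smallest family of convex sets whose union is $P$.

Eidenbenz and Widmayer [9] gave an $O(\log n)$-approximation and proved APX-hardness. For simple polygons a constant factor has since been achieved [6]. With holes, to our knowledge neither bound has been improved, and it has remained open whether a constant factor is possible.

Two features of the problem obstruct a reduction from set cover. Every convex subset of $P$ may be used, not just the intended ones. In addition, every point of $P$ must be covered, so a corridor that merely offers an option has to be paid for even when the option is declined.

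We overcome the second obstacle with a cover by strips, similar to those in the work of Arkin, Bender, Demaine, Fekete, Mitchell, and Sethia on covering tours with turn costs [2]. They cover a region by maximal *strips*, each costing the same whatever its length. They bound the optimum from below by *rooks*, which are points that cannot share a strip. They use these tools to design algorithms; our aim is to design hard instances. We place $K^2$ copies of a gadget at the junctions of a network of channels. A number of strips linear in $K$ covers everything except some selected points of each copy. Selected points of different copies behave like rooks, so each copy must be paid for separately.

Our results are as follows.

1. For every $\gamma>0$, convex cover is NP-hard to approximate within $(\log n)^{1-\gamma}$. In particular, there is no constant-factor approximation unless $\mathrm{P}=\mathrm{NP}$.
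2. For some $c>0$, no polynomial-time algorithm achieves the ratio $c\log n/\log\log n$ unless $\mathrm{NP}\subseteq\mathrm{DTIME}(N^{O(\log\log N)})$. This is within a factor $O(\log\log n)$ of the known upper bound. We do not close that remaining gap.
3. Both bounds hold when $P$ is a square with convex holes, its edges have only three directions, and its coordinates are polynomially bounded integers. They also hold when the pieces must be triangles or rectangles, and for box covers in three dimensions.

All reductions are deterministic. Table 1 puts the results in context.

| Region | Pieces | Known ratio | Shown NP-hard here |
|---|---|---|---|
| Simple polygon | convex | $6$ [6] | – |
| Orthogonal polygon with holes | axis-parallel rectangles | $O(\sqrt{\log n})$ [15] | – |
| Polygon with holes | convex | $O(\log n)$ [9] | $(\log n)^{1-\gamma}$ |
| Polygon with holes, polynomial coordinates | rectangles, any orientation | $O(\log n)$ [16] | $(\log n)^{1-\gamma}$ |
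| Orthogonal polyhedron | axis-parallel boxes | $O(\log n)$, greedy | $(\log n)^{1-\gamma}$ |

*Table 1. Approximation ratios for covering a region with $n$ vertices.*

### Related Work

Convex cover is NP-hard with holes [19] and without them [7], and it is $\exists\mathbb R$-complete [1]. Filtser, Maimon, and Yomtovyan [12] recently obtained the logarithmic ratio with a much faster algorithm. Covers by triangles are studied by Kleist and Scherzer [14]. Covering orthogonal polygons with holes by axis-parallel rectangles is APX-hard [5], but admits the ratio $O(\sqrt{\log n})$ [15]. Our theorem shows that this ratio is lost once diagonal edges and diagonal rectangles are allowed.

Logarithmic hardness is known for guarding polygons with holes [10], where holes are used to block unwanted lines of sight. We use holes in the same way.

Our combinatorial gadget follows the pattern of Lund and Yannakakis [17] for reducing Label Cover to set cover. Its sets are dyadic rectangles, which Pach and Tardos [20] used for lower bounds on $\varepsilon$-nets, and the counting in Lemma 3.3 is in the spirit of their argument. Elbassioni, Gajjala, and Ray [11] turned the Pach–Tardos gaps into hardness within any constant for stabbing boxes by given lines in $\mathbb R^3$. The collision estimate in Lemma 3.4 is the one behind the leftover hash lemma [13].

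## 2. Preliminaries

We first define the covering problems and an auxiliary problem on point sets. Logarithms are to base 2.

### Problem Definitions

A *cover* of $P$ is a family of subsets of $P$ whose union is $P$. Let $\mathrm{cc}(P)$, $\mathrm{rc}(P)$, and $\mathrm{tc}(P)$ be the least sizes of covers by convex sets, by rectangles of arbitrary orientation, and by triangles. Then
$$\mathrm{cc}(P)\le \mathrm{rc}(P),\qquad \mathrm{cc}(P)\le \mathrm{tc}(P)\le 2\,\mathrm{rc}(P).$$

Fix a length $\ell\ge1$ and put $Q=3^\ell$. We identify a bit string $\xi_1\cdots\xi_\ell$ with the integer whose ternary digits are $2\xi_1,\dots,2\xi_\ell$. A pair of such strings is then an integer point of $[0,Q)^2$.

Let $\pi,\rho$ be bit strings of length at most $\ell$. Consider the integer points of $[0,Q)^2$ whose $\ell$-digit ternary coordinates begin with the doubled bits of $\pi$ and of $\rho$, respectively. They are exactly the integer points of an axis-parallel rectangle with integer corners, which we call the *prefix box* $(\pi,\rho)$. A pair of bit strings lies in this box if and only if its strings begin with $\pi$ and $\rho$.

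A *prefix system* consists of a set $T$ of pairs of $\ell$-bit strings, called *targets*, and a family $\mathcal B$ of prefix boxes that covers $T$. We write $\tau$ for the least number of boxes of $\mathcal B$ that cover $T$.

### Label Cover

An instance of Label Cover has vertex sets $U,V$, an alphabet $\Sigma$, and a set $E$ of constraints. A constraint $e$ has endpoints $l(e)\in U$ and $r(e)\in V$ and a relation $R_e\subseteq\Sigma\times\Sigma$. An assignment of labels to the vertices satisfies $e$ if the labels of its endpoints form a pair in $R_e$. We assume that no vertex is isolated. We also assume that no $R_e$ is empty, since otherwise the instance is visibly unsatisfiable.

A reduction from 3SAT has *soundness* $\eta$ if satisfiable formulas yield satisfiable instances, while unsatisfiable formulas yield instances in which no assignment satisfies more than an $\eta$ fraction of the constraints. We need two known reductions.

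**Theorem 2.1.** *Let $N$ be the size of the formula.*

*(a) For $0<\eta\le1/2$ there is a reduction with soundness $\eta$, alphabet size $(1/\eta)^{O(1)}$, and running time $N^{O(\log(1/\eta))}$.*

*(b) For every fixed $\gamma>0$ there is a polynomial-time reduction with soundness $1/(4\log^2N)$ and alphabet size $2^{O(\log^\gamma N)}$.*

Part (a) is the PCP theorem [3, 4] combined with parallel repetition [21]. For part (b), Moshkovitz and Raz [18] give projection instances with soundness $\varepsilon$, size $N^{1+o(1)}\mathrm{poly}(1/\varepsilon)$, and alphabet size $\exp(\mathrm{poly}(1/\varepsilon))$. Dinur and Steurer [8] show that $k$-fold repetition of such an instance has soundness at most $(4\varepsilon)^{k/4}$. Take $\varepsilon=(\log N)^{-\beta}$ for a small constant $\beta$, and then a large constant $k$.

## 3. Hardness of Covering Targets

In this section we construct the gadget that will later be placed at every junction.

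**Theorem 3.1.** *Consider a Label Cover instance with $|\Sigma|\le 2^u$, and let $m$ be a power of two with $2\le m\le2^u$. Put*
$$d=u(u+m),\qquad \ell=2d+\lceil\log|E|\rceil,\qquad M=4^d|E|.$$
*In time $2^{O(\ell)}$ we can construct a prefix system of length $\ell$ with the following properties.*

*(i) If the instance is satisfiable, then $\tau\le 2uM$.*

*(ii) If every assignment satisfies less than a $1/(2m^2)$ fraction of the constraints, then $\tau>umM/1024$.*

Informally, a box asserts that the label of some vertex has a particular hash value. A target lies in boxes whose assertions cannot all be false for a satisfying assignment.

### 3.1. The Construction

Adding unused labels, identify $\Sigma$ with the field of order $2^u$, written in a fixed basis over $\mathbb F_2$. For $\lambda,\sigma\in\Sigma$, let $h_\lambda(\sigma)$ consist of the first $\log m$ bits of the product $\lambda\sigma$. If $\sigma\ne\sigma'$ and $\lambda$ is uniform, then $\lambda(\sigma-\sigma')$ is uniform. Hence
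$$\Pr[h_\lambda(\sigma)=h_\lambda(\sigma')]=1/m. \tag{1}$$

A *word* is a string of $d$ bits, divided into $u$ *rounds*. Each round consists of $u$ *seed positions* followed by $m$ *switches*, one for each hash value. We write $j(t,v)$ for the position of the switch for value $v$ in round $t$. We write $\lambda_t(b)$ for the field element in the seed positions of round $t$ of the word $b$.

For a pair of words $(a,b)$, switch $j$ is *on* if $a_j\ne b_j$ and *off* otherwise. A label $\sigma$ *survives* if the switch $j(t,h_{\lambda_t(b)}(\sigma))$ is off in every round $t$. Let $C(a,b)$ be the set of surviving labels.

Encode each constraint by $\lceil\log|E|\rceil$ bits. Four words $a,b,a',b'$ and two constraints $e,e'$ define the point
$$\bigl(\;a'_d\cdots a'_1\;e\;b_1\cdots b_d\,,\quad a_d\cdots a_1\;e'\;b'_1\cdots b'_d\;\bigr). \tag{2}$$
This point is a target if there is a constraint $c$ with $l(c)=l(e')$ and $r(c)=r(e)$ such that
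$$R_c\cap\bigl(C(a',b')\times C(a,b)\bigr)=\emptyset. \tag{3}$$

For each switch $j$, the family $\mathcal B$ contains all prefix boxes of the following two forms:

- *$V$-boxes* $(a'_d\cdots a'_1\,e\,b_1\cdots b_j,\ \ a_d\cdots a_j)$ with $a_j\ne b_j$;
- *$U$-boxes* $(a'_d\cdots a'_j,\ \ a_d\cdots a_1\,e'\,b'_1\cdots b'_j)$ with $a'_j\ne b'_j$.

Thus the point (2) lies in one $V$-box for each switch that is on in $(a,b)$, in one $U$-box for each switch that is on in $(a',b')$, and in no other box. Every target lies in some box: if all switches are off, every label survives and (3) fails.

Each switch has exactly $M$ $V$-boxes. They form $M/2$ pairs, called *gates*, whose two boxes differ only in the choice of $(a_j,b_j)\in\{(0,1),(1,0)\}$. The same holds for $U$-boxes.

### 3.2. Satisfiable Instances

**Lemma 3.2.** *If the instance is satisfiable, then $\tau\le2uM$.*

*Proof.* Let $\varphi$ be a satisfying assignment. A $V$-box of the switch $j(t,v)$ specifies both $e$ and the seed $\lambda=\lambda_t(b)$. Select it if $v=h_\lambda(\varphi(r(e)))$. Select $U$-boxes in the same way, using $\varphi(l(e'))$.

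For given $t$, $e$, and $\lambda$, exactly one value $v$ qualifies. Its switch has $M/(2^u|E|)$ $V$-boxes with this $e$ and this seed. So we select $M$ boxes per round and side, or $2uM$ in total.

Consider a target, with $c$ as in (3). Since $\varphi$ satisfies $c$, either $\varphi(r(e))\notin C(a,b)$ or $\varphi(l(e'))\notin C(a',b')$. In the first case, the switch for the hash value of $\varphi(r(e))$ is on in some round, and the corresponding $V$-box containing the target was selected. The second case is symmetric. ∎

### 3.3. Small Covers Yield Good Assignments

Fix a family $\mathcal N\subseteq\mathcal B$ with $|\mathcal N|\le umM/1024$. Call a gate *closed* if at least one of its boxes belongs to $\mathcal N$.

Given $a$, $a'$, and $e$, we generate a word $b$ from left to right by the following *walk*. At a seed position, $b_j$ is a fresh random bit. At a switch $j$, the data
$$a',\quad e,\quad b_1\cdots b_{j-1},\quad a_{j+1}\cdots a_d$$
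specify a gate of $V$-boxes. We put $b_j=a_j$ if this gate is closed, and $b_j=1-a_j$ otherwise. Consequently, no $V$-box of $\mathcal N$ contains the point (2), whatever $e'$ and $b'$ may be.

In the next two lemmas, $a$, $a'$, and $e$ are uniform and independent.

**Lemma 3.3.** *The expected number of switches that are off in $(a,b)$ is at most $um/512$.*

*Proof.* Fix $a'$ and $e$. We claim that $b_1\cdots b_j\,a_{j+1}\cdots a_d$ is a uniform word for every $j$. This holds for $j=0$. At a seed position, one bit is replaced by a fresh one. At a switch, one bit is kept or flipped according to the other $d-1$ bits, which is a permutation of the set of words. The claim follows by induction.

Hence the gate examined at switch $j$ is uniform among the $M/2$ gates of $V$-boxes for that switch. The switch is off exactly when this gate is closed. There are at most $|\mathcal N|$ closed gates in all, so the expectation is at most $2|\mathcal N|/M\le um/512$. ∎

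**Lemma 3.4.** $\Pr[\,|C(a,b)|>m\,]\le1/4$.

*Proof.* Let $C_t$ be the set of labels that survive the first $t$ rounds, so that $C_0=\Sigma$ and $C_u=C(a,b)$. Let $p_t$ be the fraction of the switches of round $t$ that are off. Let $n_{t,v}$ count the labels of $C_{t-1}$ with hash value $v$ under $\lambda_t(b)$. Define
$$q_t=\frac{m\sum_v n_{t,v}^2}{|C_{t-1}|^2}\quad\text{if }|C_{t-1}|>m,\qquad q_t=0\quad\text{otherwise}.$$

The seed $\lambda_t(b)$ is uniform and independent of $C_{t-1}$. By (1), the conditional expectation of $\sum_v n_{t,v}^2$ given $C_{t-1}$ is at most $|C_{t-1}|+|C_{t-1}|^2/m$. Thus $\mathbb E\,q_t\le2$.

Let $\bar p$ and $\bar q$ be the averages of $p_t$ and $q_t$ over the rounds. Lemma 3.3 gives $\mathbb E\,\bar p\le1/512$. By Markov's inequality, with probability at least $3/4$ we have both $\bar p\le1/64$ and $\bar q\le16$.

Suppose that both bounds hold and that $|C_u|>m$. Then $|C_{t-1}|>m$ for all $t$. Since $|C_t|$ is a sum of $p_tm$ of the numbers $n_{t,v}$, the Cauchy–Schwarz inequality gives
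$$|C_t|^2\le p_tq_t\,|C_{t-1}|^2 .$$
Multiplying these inequalities and comparing geometric with arithmetic means, we get $|C_u|^2\le(\bar p\,\bar q)^u\,4^u\le1$. This is a contradiction. ∎

A symmetric walk uses $U$-boxes to generate $b'$ from $a$, $a'$, and $e'$. Both lemmas apply to it as well.

*Proof of Theorem 3.1.* The running time is clear, and (i) is Lemma 3.2. For (ii), suppose that $\mathcal N$ covers $T$. We construct a random assignment.

Choose $a$ and $a'$ uniformly. Independently for each vertex of $V$, choose a uniform constraint $e$ incident to it and run the walk. Give the vertex a uniform label from $C(a,b)$, or any label if that set is empty. Label the vertices of $U$ by the symmetric procedure.

Let $c$ be a uniform constraint, and consider the choices $e,b$ made at $r(c)$ and $e',b'$ made at $l(c)$. The resulting point (2) lies in no box of $\mathcal N$, so it is not a target. Therefore $R_c$ meets $C(a',b')\times C(a,b)$.

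Each of $e$ and $e'$ is uniform on $E$ and independent of $(a,a')$. By Lemma 3.4, with probability at least $1/2$ both sets of survivors have at most $m$ elements. In that event, the chosen labels satisfy $c$ with probability at least $1/m^2$. So some assignment satisfies at least a $1/(2m^2)$ fraction of the constraints, which proves (ii). ∎

## 4. Geometric Tools

We use three tools to turn an arbitrary prefix system into a polygon. Blockers make the boxes the only useful convex sets (Section 4.1). Strips cover everything other than the targets (Section 4.2). Walls keep the copies of the system apart (Section 4.3). Together they give the following result.

**Theorem 4.1.** *From a prefix system of length $\ell$ we can construct, in time $2^{O(\ell)}$, an integer $K$ and a polygon $P$ with $n=2^{\Theta(\ell)}$ vertices such that*
$$K^2\tau\le\mathrm{cc}(P)\le\mathrm{rc}(P)\le K^2(\tau+1).$$
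*The polygon is a square with convex holes whose closures are disjoint. Its edges have three directions, and its coordinates are integers of size $n^{O(1)}$.*

### 4.1. Blockers

A *blocker* is the midpoint of two targets that have no box of $\mathcal B$ in common.

**Lemma 4.2.** *(a) Every blocker is an integer point of $[0,Q)^2$ that is not a target and lies in no box of $\mathcal B$.*

*(b) If a convex set contains a target but no blocker, then all its targets lie in one box of $\mathcal B$.*

*Proof.* (a) The midpoint of two targets has ternary digit 1 wherever their strings differ, and has their common digit elsewhere. So it is an integer point and is not a target. If it lies in a prefix box, both targets agree with the prefixes of that box, and hence both lie in the box.

(b) Let $T'$ be the set of targets in the convex set. The case $|T'|=1$ is trivial. Otherwise, any two members of $T'$ share a box. Let $\pi$ and $\rho$ be the longest common prefixes of the first and second strings of $T'$.

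We claim that some pair in $T'$ already has exactly these longest common prefixes. This is clear if $\pi$ or $\rho$ has length $\ell$. Otherwise, take two targets that differ in the bit following $\pi$. If they also differ in the bit following $\rho$, we are done. If not, take a third target that differs from both in that bit. It differs from one of them in the bit following $\pi$ as well, which proves the claim.

A box containing this pair is defined by a prefix of $\pi$ and a prefix of $\rho$, so it contains $T'$. ∎

### 4.2. Strip Covers

Stretch the plane horizontally by the factor $Q$. This preserves convexity, midpoints, and incidences. Call the stretched targets and blockers *sites*. The $x$-coordinate of a site is a multiple of $Q$, and its $y$-coordinate lies in $[0,Q)$. Put
$$w=Q^2,\qquad D=64w^2,\qquad K=5w.$$
There are at most $w$ sites. On each site, the three linear functions
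$$f_1=x,\qquad f_2=y,\qquad f_3=x+y$$
take integer values in $[0,w)$.

The points $(iD,jD)$ with $0\le i,j<K$ are called *junctions*. At each junction we place a translated copy of the sites and boxes.

Let $K_1=K_2=K$ and $K_3=2K-1$. For $k=1,2,3$, let $\mathcal F_k$ be the following set of open intervals:

- *short* intervals of radius $1/4$ centered at $iD+f_k(s)$, for $0\le i<K_k$ and all sites $s$;
- *long* intervals $(iD+w,\ (i+1)D-w)$, for $-1\le i<K_k$.

Distinct intervals of $\mathcal F_k$ have disjoint closures. A *cell* is a nonempty set of the form
$$\{f_1\in J_1,\ f_2\in J_2,\ f_3\in J_3\},\qquad J_k\in\mathcal F_k .$$
Cells are open convex polygons with disjoint closures. They all lie in the square $B_0=[-D,KD]^2$. Every copy of a site is the center of a small hexagonal cell.

Let $B$ be the square concentric with $B_0$ that has twice its side length. **The polygon $P$ is $B$ with all cells removed, except for the hexagons centered at copies of targets.**

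**Lemma 4.3.** *If $J_1$ and $J_2$ are short, then the cell is the hexagon centered at a copy of a site.*

*Proof.* Let $J_1$ and $J_2$ have centers $iD+x(s)$ and $jD+y(s')$. On the cell, $f_3$ is within $1/2$ of the integer $(i+j)D+x(s)+y(s')$, and $0\le x(s)+y(s')\le w-1$. So $J_3$ is short. Its center is an integer within $3/4$ of this integer, and therefore equals it.

Thus $x(s)+y(s')=x(s'')+y(s'')$ for some site $s''$. Reducing modulo $Q$ gives $y(s')=y(s'')$, and then $x(s)=x(s'')$. ∎

**Lemma 4.4.** $\mathrm{rc}(P)\le K^2(\tau+1)$.

*Proof.* A *strip* is the preimage under $f_k$ of a component of $\mathbb R\setminus\bigcup\mathcal F_k$. A strip meets no cell, and every point outside the cells lies in a strip. The number of strips is at most
$$\sum_k\bigl(K_k(w+1)+2\bigr)\le4K(w+1)+6\le K^2 .$$

Clip the horizontal and vertical strips to $B$. They become rectangles, and they cover all of $B$ outside the interior of $B_0$. Clip the diagonal strips to the tilted square whose vertices are the midpoints of the sides of $B$. This square contains $B_0$, and the clipped strips are again rectangles. We have now covered all of $P$ except for the hexagons at the targets.

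At each junction, take $\tau$ boxes that cover the targets, and enlarge each of them by $1/4$ on every side. The enlarged boxes cover the hexagons at the targets.

It remains to check that they lie in $P$. The coordinate ranges of an enlarged box avoid all long intervals. By Lemma 4.3, the only cells it can meet are hexagons at sites of its own junction. A blocker is an integer point outside the original box, so its $L_\infty$-distance from that box is at least 1. Its hexagon therefore misses the enlarged box. ∎

### 4.3. Separating the Junctions

Cells with three long intervals fill the space between the channels that join neighboring junctions. Cells with one short and two long intervals are thin walls inside these channels. A line of sight that leaves a target runs into one or the other.

**Lemma 4.5.** *No segment in $P$ joins copies of targets at different junctions.*

*Proof.* Let $z$ and $z'$ be such copies, where $z$ is the copy of the site $s$ at the junction $o$. Put $\mu=\max_k|f_k(z'-z)|$, so that $\mu\ge D-w$. The segment consists of the points
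$$z(t)=z+t(z'-z)/\mu,\qquad 0\le t\le\mu .$$
Along it, $f_k(z(t))=f_k(o)+f_k(s)+tc_k$, where $\max_k|c_k|=1$. Since $c_3=c_1+c_2$, at least two of the numbers $|c_k|$ are at least $1/2$. Let $\kappa$ be the smallest of the three.

The value $f_k(z(t))$ lies in a short interval if $t|c_k|<1/4$. It lies in a long interval if $2w<t|c_k|<D-2w$.

If $\kappa<1/(20w)$, take $t=5w$. Then one value lies in a short interval and the other two lie in long intervals. If $\kappa\ge1/(20w)$, take $t=60w^2$. Then all three lie in long intervals.

In both cases $t\le\mu$, and $z(t)$ belongs to a cell defined by at least one long interval. Every such cell has been removed from $P$. ∎

*Proof of Theorem 4.1.* The upper bound is Lemma 4.4.

For the lower bound, consider a convex cover of $P$. By Lemma 4.5, each piece contains targets from at most one junction. No piece contains a copy of a blocker, so by Lemma 4.2(b) the targets in a piece lie in a single box. Each of the $K^2$ junctions therefore needs $\tau$ pieces of its own.

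There are $w^{O(1)}$ cells, each with at most six vertices. There are at least $K^2$ holes, because the points $(iD+D/3,\,jD+D/3)$ with $0\le i,j<K$ lie in distinct holes. Hence $n=2^{\Theta(\ell)}$. All coordinates are multiples of $1/4$ of size $O(w^3)$, and scaling by 4 makes them integers. ∎

## 5. Hardness of Approximation

### 5.1. Polygons

We now combine Sections 3 and 4.

**Theorem 5.1.** *The following statements hold for each of $\mathrm{cc}$, $\mathrm{rc}$, and $\mathrm{tc}$, even for polygons of the kind described in Theorem 4.1.*

*(a) For every $\gamma>0$, approximation within $(\log n)^{1-\gamma}$ is NP-hard.*

*(b) There is a constant $c>0$ such that a polynomial-time approximation within $c\log n/\log\log n$ would imply $\mathrm{NP}\subseteq\mathrm{DTIME}(N^{O(\log\log N)})$.*

*Proof.* Start from a Label Cover reduction with soundness less than $1/(2m^2)$, and apply Theorems 3.1 and 4.1.

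For a satisfiable formula, all three cover numbers are at most $2K^2(2uM+1)\le6K^2uM$. For an unsatisfiable formula, they all exceed $K^2umM/1024$. So an approximation within $m/6144$ decides satisfiability. The construction takes time $2^{O(\ell)}$, and
$$\log n=O(\ell)=O\bigl(\log|E|+u(u+m)\bigr).$$

For (a), we may assume $\gamma\le1/2$. Use Theorem 2.1(b), with $u=\Theta(\log^\gamma N)$ and a power of two $m=\Theta(\log^{1-\gamma}N)$. Then $\ell=O(\log N)$, so the reduction is polynomial and the gap is $\Omega(\log^{1-\gamma}n)$. Applying this with $\gamma/2$ in place of $\gamma$ absorbs the constant factor.

For (b), let $m=\Theta(\log N)$ be a power of two, and use Theorem 2.1(a) with $\eta=1/(4m^2)$. We may take $u=\Theta(\log m)$ with $2^u\ge m$, and we have $\log|E|=O(m\log m)$. Thus $\ell=O(m\log m)$. The running time is $N^{O(\log\log N)}$, and $m=\Omega(\log n/\log\log n)$. ∎

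Together with the algorithm of [9], this determines the exponent of the logarithm.

**Corollary 5.2.** *Unless $\mathrm{P}=\mathrm{NP}$, convex cover of polygons with holes has a polynomial-time $O(\log^\delta n)$-approximation if and only if $\delta\ge1$.*

### 5.2. Orthogonal Polyhedra

In three dimensions, the strips can run along the additional axis, and no diagonal direction is needed.

**Theorem 5.3.** *Both parts of Theorem 5.1 hold for covering an orthogonal polyhedron with $n$ vertices by axis-parallel boxes.*

*Proof.* Take a prefix system and its blockers, without stretching, and put $K=9Q^2$. For a target or blocker $s$, let $S_s$ be the open square of side $1/2$ centered at $s$. From the solid $[-1,Q]^2\times[0,2K]$, remove

- the shaft $S_s\times[0,2K]$ for each blocker $s$;
- the cavities $S_s\times(2i-\tfrac14,\,2i+\tfrac14)$, $0\le i\le K$, for each target $s$.

The part of $[-1,Q]^2$ outside the squares $S_s$ is a union of at most $(2Q+1)^2\le K$ rectangles. Extrude each of them through the full height. What remains lies above the targets, in the $K$ layers with heights $[2i+\frac14,\,2i+\frac74]$. In each layer it is covered by $\tau$ boxes of $\mathcal B$, enlarged by $1/4$ and extruded through the layer. These avoid all shafts and cavities. So $K(\tau+1)$ boxes suffice.

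Conversely, consider the points $(s,2i+1)$ for targets $s$ and $0\le i<K$. A box containing two of them at different heights also contains the center of a cavity. Within one height, Lemma 4.2(b) applies. So at least $K\tau$ boxes are needed.

The polyhedron has $2^{O(\ell)}$ vertices, and the parameters can be chosen as in Theorem 5.1. ∎

## 6. Conclusion

Holes change the approximability of convex cover from constant to essentially logarithmic. Several questions remain. The first concerns the factor that separates our bound from the algorithm of Eidenbenz and Widmayer.

**Problem 6.1.** *Is convex cover NP-hard to approximate within $c\log n$ for some $c>0$?*

Theorem 4.1 loses only a constant factor, so it would suffice to prove such a bound for prefix systems. Our loss comes from the $u$ rounds of hashing, each of which is paid for in Lemma 3.2.

Our polygons have $\Theta(n)$ holes. The constant factor for simple polygons suggests that the number of holes may be the right parameter.

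**Problem 6.2.** *Does convex cover admit an $O(\log(h+2))$-approximation in polygons with $h$ holes?*

Finally, the reduction depends on pieces that are very long and thin.

**Problem 6.3.** *Is there a constant-factor approximation when the pieces must be convex and have bounded aspect ratio?*
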